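\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\vskip 3cm
\begin{center}
{\LARGE \bf Baryogenesis in the symmetric phase\\[2mm] of the singlet Majoron model}

\bigskip\bigskip\bigskip
{\bf Abstract}
\end{center}
\begin{quote}
We show that the minimal singlet Majoron model can produce the whole observed
baryon asymmetry with two right--handed neutrinos of masses 1 and 3 TeV and
with the measured light neutrino masses. Neither a mass degeneracy nor a large
cancellation in the see--saw formula is needed. The CP--violating source is the
coherent scattering of the right--handed neutrinos on each other before the
global U(1) symmetry breaks. We obtain the source and its conversion to baryon
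number in closed form at leading order. The singlet sector has to be empty after
reheating and so weakly coupled that a vacuum expectation value of about
$10^8$ GeV appears only at a temperature of about $10^6$ GeV. A reheating
temperature of $2\times10^6$ GeV is sufficient, and the lighter mass can be
scaled down to about 300 GeV.
\end{quote}
\vfill
\end{titlepage}

The singlet Majoron model \cite{cmp} adds to the Standard Model a complex scalar
and right--handed neutrinos, whose Majorana masses come from the spontaneous
breaking of a global U(1) symmetry. It therefore contains what is needed both for
the see--saw mechanism and for leptogenesis \cite{fy}. Vilja \cite{vilja} argued
that decays of non--degenerate right--handed neutrinos could give the baryon
asymmetry already for a lightest mass $M_1\sim1$ TeV, if the singlet is weakly
coupled. The Dirac masses in that estimate correspond to a light neutrino of
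about 100 keV. With the masses measured since then, the decay asymmetry of a
hierarchical spectrum is at most $3M_1m_3/16\pi v^2\simeq10^{-13}$ \cite{di},
where $m_3$ is the largest light mass and $v=174$ GeV. This is far too small.

Later studies of the model have accordingly used very heavy neutrinos
\cite{heavy}, nearly degenerate ones \cite{pil,gs}, or a Majoron field set in
motion by explicit symmetry breaking \cite{rot}. A real singlet with additional
flavour--changing couplings allows $M_1\simeq500$ GeV \cite{alanne}, but those
couplings are absent in the Majoron model. In the see--saw model without a
singlet, non--resonant decays work down to $10^6$ GeV if large cancellations are
accepted \cite{moffat}. Oscillations of the right--handed neutrinos \cite{ars}
reach much lower masses, but with two species they need a degeneracy \cite{kst}.
At GeV masses the degeneracy can be avoided with a third species \cite{dg}, with
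a pre--existing asymmetry \cite{mw} or, according to Ref.~\cite{lp}, through
thermal lepton coherences in Higgs decays. For masses above the electroweak scale
the closest result is that of Garbrecht \cite{garb}. He found a viable point with
three non--degenerate neutrinos and $M_1\simeq4.8$ TeV. It needs a reheating
temperature of $2\times10^8$ GeV and a see--saw cancellation which he estimates
at one part in 60.

In this paper we show that the Majoron model has a further source of CP
violation. It works with two non--degenerate neutrinos, at lower masses, at a
hundred times lower reheating temperature and without such a cancellation. A
scalar coupled to oscillating right--handed neutrinos has so far been treated as
a cause of harmful equilibration \cite{chr,flood,flw} and of an equilibrium
thermal mass, which is diagonal in the mass basis \cite{kr,flw}. While the
neutrinos are still being produced, however, the part of the thermal mass that
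they give to each other is complex and off--diagonal. Off--diagonal
self--refraction is well known for dense gases of ordinary neutrinos
\cite{pant,sr}, but to our knowledge it has not been used as the source of
leptogenesis. We take the production of the neutrinos from Ref.~\cite{ars}, and
the idea that the electron flavour can survive the washout from
Ref.~\cite{garb}.

The model contains the Higgs doublet $H$, the singlet $S$ and right--handed
neutrinos $N_1$ and $N_2$. A third one may be present if its couplings to the
leptons are negligible. The interactions are
\begin{align}
-{\cal L}_Y&=y_{\alpha i}\,\bar\ell_\alpha\tilde HN_i
+\tfrac12h_i\,S\,\overline{N_i^c}N_i+{\rm h.c.},\\
V_0&=m_H^2|H|^2+m_S^2|S|^2+\gamma|H|^2|S|^2+\beta|S|^4+\lambda|H|^4,
\end{align}
with $h={\rm diag}(h_1,h_2)$, $0<h_1<h_2$, $m_S^2<0$, positive quartic couplings
and $\gamma^2<4\lambda\beta$. In the vacuum $\langle S\rangle=w$, where
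$w^2\simeq-m_S^2/2\beta$, and $M_i=h_iw$. We write $\Lambda=y^\dagger y$. The
Hubble rate is $T^2/M_*$, with $M_*=7.11\times10^{17}$ GeV for $g_*=106.75$.
As momentum and time variables we use
\be
x=\frac pT,\qquad \tau=M_*\left(\frac1T-\frac1{T_R}\right),\qquad d\tau=T\,dt,
\ee
where $T_R$ is the reheating temperature.

We assume that reheating populates only the Standard Model, so that at $\tau=0$
there are no $N_i$ or $S$ quanta and $S$ sits at the origin. For the $N_i$ this
is the usual assumption of Ref.~\cite{ars}. The field $S$ is driven to the origin
if it has a positive mass squared of Hubble size during inflation. The neutrinos
of positive and negative helicity are described by the matrices
$\rho_{ij}=\langle a_j^\dagger a_i\rangle$ and
$\bar\rho_{ij}=\langle b_i^\dagger b_j\rangle$, and we define
\be
I=\frac1{T^2}\int\frac{d^3k}{(2\pi)^32k}\,(\rho+\bar\rho)
=\frac1{4\pi^2}\int_0^\infty dx\,x\,(\rho+\bar\rho).\label{I}
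\ee
At leading order the singlet mass in the plasma is
\be
\mu_S^2(T)=m_S^2+\left(\frac\gamma6+\tr h^2I\right)T^2.\label{mus}
\ee
The Higgs term is present whether or not $S$ is in equilibrium. The U(1)
symmetry breaks continuously at the temperature $T_c$ where $\mu_S^2$ vanishes,
and we use $T_c$ as a parameter in place of $m_S^2$. When the Higgs term
dominates, $T_c^2\simeq12\beta w^2/\gamma$, so a small self coupling
$\beta\ll\gamma$ postpones the transition to $T_c\ll w$. We require
\be
M_2\ll T_c<T_R,\qquad \gamma w^2\ll T_c^2 .\label{c1}
\ee
The last inequality keeps the electroweak symmetry unbroken while $S=0$.

Above $T_c$ a neutrino of momentum $p$ scatters forward on the other neutrinos by
exchanging $S$, in the $s$ channel for equal helicities and in the $u$ channel for
opposite ones. The amplitude for $N_j(p)N_l(k)\to N_i(p)N_m(k)$ has the flavour
factor $h_i\delta_{im}\,h_j\delta_{jl}$, and averaging over the medium multiplies
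it by $\rho_{lm}$. The self--energy thus contains the {\it transposed} matrices,
\be
\Sigma_{ij}(p)=h_ih_j\int\frac{d^3k}{(2\pi)^32k}\;k\!\!\!/
\left[\frac{\rho_{ji}(k)}{(p+k)^2-\mu_S^2}
-\frac{\bar\rho_{ji}(k)}{(p-k)^2-\mu_S^2}\right].
\ee
The energy shift is $\bar u\Sigma u/2p$. We have $\bar u\,k\!\!\!/\,u=2p\cdot k$
and $(p\pm k)^2=\pm2p\cdot k$, and $\mu_S^2/T^2$ is negligible. The momenta
therefore cancel and the shift is $T^2hI^Th/2p$. Adding the known potentials due
to the doublets and to the singlet field, we get the Hamiltonian in units of $T$,
\be
{\cal H}=\frac1{2x}\left[\frac\Lambda4+h^2\frac{\langle|S|^2\rangle}{T^2}
+h\,I^T h\right].\label{ham}
\ee
As a check, full equilibrium gives $\langle|S|^2\rangle=T^2/12$ and $I=1/24$. The
last two terms in the bracket then add up to $h^2/8$, which is the standard
asymptotic thermal mass squared \cite{weldon}. The kinetic equations are
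\cite{ars,sr}
\begin{align}
\partial_\tau\rho&=-i[{\cal H},\rho]-\tfrac12g(x)\{\Lambda,\rho-f\},\nonumber\\
\partial_\tau\bar\rho&=+i[{\cal H},\bar\rho]
-\tfrac12g(x)\{\Lambda,\bar\rho-f\},\label{kin}
\end{align}
where $f=(e^x+1)^{-1}$ and $g(x)\Lambda T$ is the production rate from the
Standard Model plasma \cite{bb}. The thermal average of $g$ is
$\bar g\simeq0.012$ \cite{garb}. We shall need the moment
\be
A=\int_0^\infty dx\,x\,f(x)\,g(x).
\ee
For numbers we take $A=\pi^2\bar g/12=9.9\times10^{-3}$, the value for constant
$g$. By Chebyshev's inequality, a rate which falls with $x$ gives a larger $A$.

Equations (\ref{kin}) omit collisions involving $S$. The production of singlets
above $T_c$, the annihilation of the $N_i$ into singlets or Majorons, and the
crossed reactions all have rates below $rT$, where
$r=\max(\gamma^2,\,h_2^4,\,h_2^2\tr\Lambda)$. In particular
$\langle|S|^2\rangle\lesssim r\tau T^2$ in the symmetric phase. With
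$\tau_c=\tau(T_c)$, the conditions
\be
r\,M_*/M_1\ll1,\qquad r\,h_2^2\tau_c^2\ll1\label{c2}
\ee
allow us to neglect these collisions throughout, and to drop the second term of
(\ref{ham}) above $T_c$. Finally, we stay in the region where
\be
\epsilon=\bar g\,\tau_c\tr\Lambda\ll1,\qquad
\phi_y=\frac{\tau_c\tr\Lambda}8<1,\qquad
\phi_h=\frac{A\tau_c^2\,\tr h^2\Lambda}{8\pi^2}<1 .\label{c3}
\ee
Here $\epsilon$ measures the neutrino abundance at $T_c$, while $\phi_y$ and
$\phi_h$ bound the phases generated at $x=1$ by the first and last terms of
(\ref{ham}). Conditions (\ref{c1}) and (\ref{c2}) define the thermal history.
Condition (\ref{c3}) serves to make the equations solvable by iteration.

We can now calculate the asymmetry. For $h=0$ the exact solution of (\ref{kin})
is $\rho=\bar\rho=f(1-e^{-g\Lambda\tau})$, which commutes with ${\cal H}$ and
carries no asymmetry. To lowest order in $\epsilon$,
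\be
\rho=\bar\rho=fg\,\Lambda\tau,\qquad I=\frac{A\tau}{2\pi^2}\Lambda .\label{zero}
\ee
To first order in $h^2$ and lowest order in $\epsilon$ and $\phi_y$, the
difference of the two equations (\ref{kin}) is
\be
\partial_\tau(\rho-\bar\rho)=-\frac i{2x}\,[\,hI^Th,\ \rho+\bar\rho\,].\label{diff}
\ee
Let $n_i$ be the density of $N_i$ with positive helicity minus that with negative
helicity. Integrating (\ref{diff}) over momenta produces $I$ once more, so that
\be
\frac d{d\tau}\frac{n_2}{T^3}=-\frac d{d\tau}\frac{n_1}{T^3}
=-i[hI^Th,I]_{22}=-ih_1h_2(I_{12}^2-I_{21}^2)=2h_1h_2\,\im (I_{12}^2).\label{src}
\ee
This is the coherent conversion $N_1N_1\leftrightarrow N_2N_2$, running in
opposite directions for the two helicities. It conserves the U(1) charge and
vanishes in equilibrium. We insert (\ref{zero}), integrate up to $\tau_c$ and
divide by the entropy density $s=2\pi^2g_*T^3/45$. For $q_i=n_i/s$ this gives
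\be
q_2=-q_1\equiv q=\frac{15A^2}{4\pi^6g_*}\,\tau_c^3\,h_1h_2\,
\im(\Lambda_{12}^2).\label{q}
\ee
The CP invariant is the same as in neutrino decays \cite{fy}, but it is now
multiplied by $(M_*/T_c)^3$, and no mass difference appears.

The corrections to (\ref{q}) are controlled by (\ref{c3}). Every term that
(\ref{kin}) generates in $q$ contains $h_1h_2\im(\Lambda_{12}^2)$, since this is
the only CP--odd invariant of $h$ and $\Lambda$. Damping gives a relative
correction of order $\epsilon$. The lepton asymmetries present at $T_c$, whose
feedback we left out of (\ref{kin}), are likewise smaller than $\rho-\bar\rho$ by
a factor $\epsilon$. Each commutator with ${\cal H}$ exchanges $\rho-\bar\rho$ and
$\rho+\bar\rho$, so the phases correct $q$ only at second order. For example,
the source in (\ref{diff}) grows as $\tau^2$ and is off--diagonal in the
eigenbasis of $\Lambda$. The first term of (\ref{ham}), summed to all orders,
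therefore multiplies each momentum mode by
\be
3\int_0^1du\,u^2\cos[(1-u)\varphi]=1-\frac{\varphi^2}{20}+\dots,
\qquad \varphi\le\phi_y/x .
\ee

Below $T_c$ the second term of (\ref{ham}) becomes the Majorana mass term and
quickly dominates. It is diagonal, so it dephases $I_{12}$ and turns the source
off, but it leaves $q_1$ and $q_2$ unchanged. At a time $t$ after the transition
$\mu_S^2\simeq-2|m_S^2|\,tT_c^2/M_*$, and the long--wavelength modes of $S$ grow as
$\exp\int|\mu_S|dt$. They reach the minimum after $n\simeq\frac12\ln(1/\beta)$
e--folds, and the squared masses then follow $M_i^2(1-T^2/T_c^2)$. The growth and
the dephasing take the fractions
\be
\left(\frac{9n^2T_c^4}{8|m_S^2|M_*^2}\right)^{1/3}\qquad{\rm and}\qquad
\left(\frac{2xT_c^3}{(M_2^2-M_1^2)M_*}\right)^{1/2}\label{sudden}
\ee
of a Hubble time. Both will be of order $10^{-3}$, so the cut--off at $\tau_c$ is
sharp. Helicity flips in the inhomogeneous singlet field need a mass insertion and
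are suppressed by $M_2^2/T_c^2$.

It remains to convert $q$ to baryon number. Let $L_\alpha$ be the density of
lepton flavour $\alpha$ minus $B/3$, divided by $s$, and let $\mu_\alpha$ be the
sum of the chemical potentials of $\ell_\alpha$ and $H$, multiplied by $T^2/6s$.
Below about $10^5$ GeV all Standard Model reactions are in equilibrium, and the
usual conditions \cite{ht} give
\be
\mu_\alpha=\frac13L_\alpha+\frac{20}{711}\sum_\beta L_\beta,\qquad
Y_B\equiv\frac{n_B}s=-\frac{28}{79}\sum_\alpha L_\alpha .\label{spec}
\ee
Once the coherences have gone, the standard kinetic equations \cite{kst,gl},
linearized and averaged over momentum, are
\begin{align}
\frac{dq_i}{d\tau}&=-\sum_\alpha|y_{\alpha i}|^2
\left[g_+(\eta_i-\mu_\alpha)+g_-(\eta_i+\mu_\alpha)\right],\nonumber\\
\frac{dL_\alpha}{d\tau}&=\sum_i|y_{\alpha i}|^2
\left[g_+(\eta_i-\mu_\alpha)-g_-(\eta_i+\mu_\alpha)\right].\label{wash}
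\end{align}
Here $\eta_i$ is the helicity chemical potential, normalized like $\mu_\alpha$.
The rates $g_+$ and $g_-$ conserve and violate lepton number, respectively, and
depend on $z=M_i/T$. For $z\ll1$ one has $\eta_i=q_i$, $g_+=\bar g$ and
$g_-=O(z^2)$. For $z\gtrsim1$ inverse decays dominate and
$g_++g_-=3z^3K_1(z)/4\pi^3$. Adding the two regimes,
\be
\int_0^\infty(g_++g_-)\,dz\simeq\frac9{8\pi^2}+\bar g\simeq0.13 .\label{int}
\ee

For a normal ordering of the light masses the electron couplings can be much
smaller than the others. We take $y_{e1}=0$, a familiar texture \cite{king}, and
solve (\ref{wash}) by separating two time scales. The variables $q_1$, $q_2$,
$L_\mu$ and $L_\tau$ relax quickly, while the neutrinos are still relativistic,
whereas $L_e$ relaxes slowly. We check this separation below.

Consider first the fast stage. At zeroth order in $|y_{e2}|^2$ we have $L_e=0$.
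The conserved sum $q_1+q_2+L_\mu+L_\tau$ vanishes, so all four variables relax to
zero. Define $Z_i=\bar g\int\eta_i\,d\tau$ and
$X_\alpha=\bar g\int\mu_\alpha\,d\tau$ over this stage. Integrating the equations
for $L_\mu$, $L_\tau$ and $q_2$ gives
\be
X_\alpha=Z_2-p_\alpha(Z_2-Z_1)\quad(\alpha=\mu,\tau),\qquad q=G\,(Z_2-Z_1),
\label{net}
\ee
where
\be
p_\alpha=\frac{|y_{\alpha1}|^2}{|y_{\alpha1}|^2+|y_{\alpha2}|^2},\qquad
G=p_\mu|y_{\mu2}|^2+p_\tau|y_{\tau2}|^2 .
\ee
The conservation law and (\ref{spec}) give
\be
X_\mu+X_\tau=-\frac{277}{711}(Z_1+Z_2),\qquad X_e=-\frac{20}{711}(Z_1+Z_2).
\ee
Together with (\ref{net}) this fixes $Z_1+Z_2=\frac{711}{988}(P-1)\,q/G$, where
$P=p_\mu+p_\tau$. To first order in $|y_{e2}|^2$ the electron flavour therefore
receives
\be
L_e^{(0)}=|y_{e2}|^2(Z_2-X_e)=\frac{237+751P}{1976}\,\frac{|y_{e2}|^2}G\;q .
\label{Le}
\ee
The coefficient is positive for all couplings, so the opposite asymmetries of
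$N_1$ and $N_2$ cannot cancel in $L_e$.

In the slow stage the fast reactions hold
$\eta_1=\eta_2=\mu_\mu=\mu_\tau\equiv\mu_f$. Writing $L_\mu=L_\tau=-\xi L_e$, we
get from (\ref{spec}) and (\ref{wash})
\be
\frac{dL_e}{d\tau}=-|y_{e2}|^2\left[g_+\frac{1+\xi}3
+g_-\frac{277-317\xi}{711}\right]L_e .\label{slow}
\ee
As long as $g_-$ is negligible the total charge is zero, which means
$\xi=751/1976$. Boltzmann suppression of the $N_i$ could raise this at most to
$1/2$. The $g_-$ terms act on $\mu_f$ through the large $\mu$ and $\tau$ couplings
and drive it to zero, which means $\xi=20/277$. Thus $0<\xi\le1/2$, and neither
coefficient in (\ref{slow}) exceeds $1/2$. We replace both by $1/2$, which
overestimates the washout. At the end
$\sum_\alpha L_\alpha=\frac{237}{277}L_e$, and our result is
\be
Y_B=-\frac{84}{277}\,\frac{237+751P}{1976}\,\frac{|y_{e2}|^2}G\,e^{-W}q,
\qquad W=\frac{0.13}2\,\frac{|y_{e2}|^2M_*}{M_2},\label{YB}
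\ee
with $q$ given by (\ref{q}).

The couplings are fixed by the light neutrinos. Let $a_\alpha=\sqrt{m_2}\,
U_{\alpha2}$ and $b_\alpha=\sqrt{m_3}\,U_{\alpha3}$, where the mixing matrix $U$
includes the Majorana phase, and let $m_{ee}=a_e^2+b_e^2$. We put
$y_{\alpha i}=\sqrt{M_i}\,u_{i\alpha}/v$ with
\be
u_1=\frac{a_e\,b-b_e\,a}{\sqrt{m_{ee}}},\qquad
u_2=\frac{a_e\,a+b_e\,b}{\sqrt{m_{ee}}} .
\ee
Then $u_{1e}=0$ and $u_1u_1^T+u_2u_2^T=aa^T+bb^T$, so the see--saw formula
reproduces the light masses and mixings. The orthogonality of $a$ and $b$ gives
$u_1^\dagger u_2=(m_3a_e^*b_e-m_2a_eb_e^*)/|m_{ee}|$. With
$\Phi=\arg(b_e^2/a_e^2)$ it follows that
\be
\im(\Lambda_{12}^2)=\frac{M_1M_2}{v^4}\,
\frac{|a_eb_e|^2(m_3^2-m_2^2)}{|m_{ee}|^2}\,\sin\Phi,\qquad
W=1.53\,\frac{|m_{ee}|}{\rm meV}.
\ee
Since $|m_{ee}|$ lies between 1.5 and 3.7 meV, the washout is moderate.

For an explicit example we take $m_2=8.66$ meV, $m_3=50.1$ meV,
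$\sin^2\theta_{12}=0.308$, $\sin^2\theta_{13}=0.0222$, $\theta_{23}=\pi/4$ and
Dirac phase $\pi$, all allowed by the data \cite{nufit}, and we choose
$\Phi=-5\pi/6$. In units of meV$^{1/2}$,
\be
a=(1.615,\ 1.903,\ -1.559),\qquad b=e^{i\Phi/2}(-1.055,\ 4.949,\ 4.949),
\ee
and $|m_{ee}|=1.74$ meV. Let $M_1=1$ TeV and $M_2=3$ TeV. In terms of
$\Lambda_0=M_1\cdot1\,{\rm meV}/v^2=3.30\times10^{-14}$ we find
\begin{gather}
|y_{\alpha1}|^2=(0,\ 57.6,\ 23.2)\Lambda_0,\qquad
|y_{\alpha2}|^2=(5.21,\ 111.4,\ 18.7)\Lambda_0,\nonumber\\
\im(\Lambda_{12}^2)=-3.52\times10^3\Lambda_0^2 .
\end{gather}
The sum $|u_1|^2+|u_2|^2=126$ meV is only 2.1 times its smallest possible value
$m_2+m_3$, so there is no large cancellation in the light masses. We get
$P=0.895$, $G=48.3\Lambda_0$, $L_e^{(0)}=0.050\,q$ and $e^{-W}=0.071$. For
$T_R\gg T_c=2\times10^6$ GeV, Eq.~(\ref{q}) gives $q=-6.1\times10^2\,h_1h_2$.
Hence
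\be
Y_B\simeq9\times10^{-11}\left(\frac{1.5\times10^8\ {\rm GeV}}w\right)^2
\left(\frac{2\times10^6\ {\rm GeV}}{T_c}\right)^3,\label{num}
\ee
to be compared with the observed $8.7\times10^{-11}$ \cite{planck}.

We now check the conditions at the reference values in (\ref{num}), where
$h_2=2\times10^{-5}$, taking $\gamma=3\times10^{-11}$. Equation (\ref{mus}) gives
$|m_S^2|=21$ GeV$^2$, so $\beta=5\times10^{-16}$. This is much larger than
$h_2^4$ and $\gamma^2$, and $\gamma$ is much larger than $h_2^2\tr\Lambda$. The
small couplings are therefore stable against radiative corrections, and
$\gamma^2\ll4\lambda\beta$. Condition (\ref{c1}) holds, with
$\gamma w^2=(0.8\ {\rm TeV})^2$. The two quantities in (\ref{c2}) are $10^{-4}$
and $10^{-5}$. In (\ref{c3}) we have $\epsilon=0.03$, $\phi_y=0.32$ and
$\phi_h=0.03$. The fractions (\ref{sudden}) are $8\times10^{-4}$ and, for $x=1$,
$2\times10^{-3}$.

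The non--zero relaxation rates of the fast system, in units of $\bar g\Lambda_0$,
are the roots of its characteristic polynomial
$k^3-287k^2+2.13\times10^4k-3.17\times10^5$, namely 20, 91 and 177. The rate for
$L_e$ is 2.4, or 12\% of the smallest of these. At $T=M_2$ we have
$\bar g\Lambda_0\tau=0.094$, so by then the three fast modes have decayed by
$e^{-1.9}$, $e^{-8.5}$ and $e^{-17}$. The separation of time scales thus has two
expansion parameters, 0.12 and $e^{-1.9}=0.15$.

The singlet does not disturb the later evolution. The vacuum energy $\beta w^4$
is less than $10^{-9}$ of the radiation density at $T_c$. The radial mode has a
mass of 6.5 GeV and a mixing angle $2\gamma vw/(125\ {\rm GeV})^2\simeq10^{-4}$
with the Higgs boson, so it decays long before nucleosynthesis. The Majorons lose
contact with the plasma when the radial mode disappears. This happens above the
QCD crossover, so they contribute $\Delta N_{\rm eff}\lesssim0.06$.

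The normalization of (\ref{num}) is uncertain by a factor of a few. The rates are
of leading order, we have not integrated the kinetic equations numerically, and
momentum averaging is known to change such results by factors of order one
\cite{hlrs}. The conclusion does not depend on this normalization. For
$T_c=10^6$ GeV and $w=7.5\times10^7$ GeV the conditions still hold, with
$\epsilon=0.06$, $\phi_y=0.63$ and $\phi_h=0.48$, and (\ref{num}) exceeds the
observed value thirty times. Since $Y_B$ falls as $w^{-2}$ at fixed neutrino
masses and mixings, an error within this margin only shifts the required $w$.

The source depends on the reheating temperature only through $\tau_c$. For
instantaneous reheating, $T_R=2\times10^6$ GeV with $T_c=10^6$ GeV therefore gives
the same asymmetry as the reference point. Moreover, $q$, $P$, $|y_{e2}|^2/G$, $W$
and the three parameters in (\ref{c3}) are unchanged when $M_1$, $M_2$, $T_c$,
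$T_R$ and $w^2$ are multiplied by a common factor. The example can be scaled down
in this way as long as both neutrinos become non--relativistic before the
sphalerons freeze out near 130 GeV. This covers, for instance, $M_1=300$ GeV and
$M_2=900$ GeV.

The singlet Majoron model can thus account for all of the baryon asymmetry with
non--degenerate right--handed neutrinos at and below 1 TeV, without further fields
or explicit breaking of the U(1) symmetry. As anticipated in Ref.~\cite{vilja},
the singlet has to be weakly coupled, although the asymmetry is made before the
neutrinos become massive and not in their decays. The result relies on an
initially empty singlet sector and on a normal ordering of the light masses. The
U(1) scale is far above the electroweak scale, and in our example $m_H^2$ has to
cancel $\gamma w^2$ to about one per cent. Equation (\ref{q}) holds for any mass
ratio, but for ratios well above 3, or outside the region (\ref{c3}), the final
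asymmetry would have to be found numerically.

\end{document}
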